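\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pd}{\mathbb{P}}
\newcommand{\herm}{\mathbb{H}}
\newcommand{\half}{\tfrac12}
\newcommand{\frob}[1]{\|#1\|_{\mathrm F}}
\newcommand{\pfrac}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Quantum Jensen Metrics from Matrix Monotonicity of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the square root of the quantum Jensen divergence generated by $f$
is a metric, in every dimension, whenever $(f'')^{-1/2}$ is concave.
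Equivalently, $f'$ need only be monotone on $2\times2$ matrices, whereas earlier
proofs require it to be operator monotone. The exponent $1/2$ is optimal. We
also prove a converse up to a universal constant: a generator that yields a
metric on $2\times2$ positive definite matrices yields, in every dimension, a
function within a factor $3$ of one of our metrics. The exact converse is false.
The main tool is a convexity theorem for trace functions of block matrices.
\end{abstract}

\section{Introduction}
We ask which convex functions generate distances between matrices. Let $f$ be
convex on an open interval $J$, let $\herm_d(J)$ be the set of $d\times d$
Hermitian matrices with spectrum in $J$, and put $\pd_d=\herm_d((0,\infty))$.
The \emph{quantum Jensen divergence} generated by $f$ is
\begin{equation}\label{eq:jensen}
\Delta_f(X,Y):=\half\tr f(X)+\half\tr f(Y)-\tr f\pfrac{X+Y}{2}.
\end{equation}
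For $f(x)=-\log x$ this is the S-Divergence, whose square root is a metric by a
theorem of Sra~\cite{sdiv}. For $f(x)=x\log x$ it is the quantum Jensen-Shannon
divergence. Its metric property was conjectured by Lamberti et
al.~\cite{lamberti} and proved by Virosztek~\cite{virosztek} and by
Sra~\cite{sra}.

More generally, Sra~\cite[Theorems 3.1 and 3.7]{sra} showed that
$\Delta_f^{1/2}$ is a metric on $\pd_d$ for non-affine generators with
\begin{equation}\label{eq:pick}
f''(x)=c+\int_{[0,\infty)}\frac{d\rho(t)}{(x+t)^2},\qquad c\ge0,\quad\rho\ge0.
\end{equation}
By L\"owner's theorem, \eqref{eq:pick} says that $f'$ is operator monotone. It
makes $\Delta_f$ a mixture of shifted S-Divergences and the squared Frobenius
distance, and the proofs rest on this fact. For scalars much less is needed:
Chen, Chen and Rao~\cite{ccr} showed that the exact condition is log-convexity
of $f''$. Sra posed the corresponding question for matrices.

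\begin{prob}[{Sra~\cite[Problem 7.1]{sra}}]\label{prob:sra}
Characterize the generators $f$ for which $\Delta_f^{1/2}$ is a metric.
\end{prob}

We show that a single scalar condition, concavity of $(f'')^{-1/2}$, is
sufficient, and that on $\pd_d$ with $d\ge2$ it is necessary up to a universal
factor.

\subsection{Summary}
\begin{itemize}
\item Theorem~\ref{thm:main} proves the metric property in all dimensions, and
on any interval, when $(f'')^{-1/2}$ is concave. No integral representation or
analyticity is required. The proof does not use the metric property of the
S-Divergence, which becomes a special case.

\item Theorem~\ref{thm:converse} shows that every Jensen metric on $\pd_2$ is
within a factor $3$ of one given by Theorem~\ref{thm:main}. It follows that the
exponent $1/2$ is optimal, and that the Tsallis range $\alpha\in[0,2]$
of~\cite{sra} is exact (Corollary~\ref{cor:power}).

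\item Our condition is exactly necessary if the metric property must survive
M\"obius changes of variable in $f'$ (Corollary~\ref{cor:mobius}). Without this
requirement it is not (Theorem~\ref{thm:notexact}). We thus solve
Problem~\ref{prob:sra} up to a constant factor, but not exactly.
\end{itemize}

\noindent\textbf{Note.} Zhang~\cite{zhang} extended the results for the
S-Divergence and its mixtures to tracial $C^*$-algebras. That paper also states
that every non-affine operator convex function on $[0,\infty)$ generates a
metric. The decomposition asserted there requires~\eqref{eq:pick}, and
Example~\ref{ex:opconvex} shows that the statement fails for general operator
convex functions. Our technique owes most to Hein\"avaara~\cite{planes}, whose
sum-of-squares formula for the fourth derivative of a trace function is the
model for Lemma~\ref{lem:cycle}.

\section{Background}
Throughout, $g=f'$ and $F(X)=\tr f(X)$. We write $g[x_1,\dots,x_k]$ for divided
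differences, extended by continuity to repeated points. Recall that $F$ is
convex when $f$ is. For smooth $f$ and $Y=\diag(x_1,\dots,x_d)$ one has the
standard formula (see e.g.~\cite{planes})
\begin{equation}\label{eq:deriv}
\frac{d^k}{dt^k}F(Y+tH)\Big|_{t=0}
=(k-1)!\sum_{i_1,\dots,i_k}g[x_{i_1},\dots,x_{i_k}]\,
H_{i_1i_2}H_{i_2i_3}\cdots H_{i_ki_1}.
\end{equation}

\begin{theorem}[{Hein\"avaara~\cite[Theorem 1.0.4]{planes}}]\label{thm:fourth}
If $f$ has nonnegative fourth derivative on $J$ and $Y,H$ are Hermitian, then
$t\mapsto F(Y+tH)$ has nonnegative fourth derivative wherever the spectrum of
$Y+tH$ lies in $J$.
\end{theorem}

\subsection{Admissible generators}
\begin{defn}
A function $f\in C^2(J)$ is \emph{admissible} if $f''>0$ and
$\psi:=(f'')^{-1/2}$ is concave.
\end{defn}

For $f\in C^4$, concavity of $\psi$ reads $2f''f''''\ge3(f''')^2$. It is
classical that $f$ is admissible exactly when $f'$ is nonconstant and matrix
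monotone of order two~\cite{donoghue}; we will not need this fact. By mollifying
$\psi$, we can approximate an admissible function uniformly on each relatively
compact subinterval by smooth admissible functions.

\begin{example}
The following generators are admissible on $(0,\infty)$.
\begin{itemize}
\item Every non-affine $f$ satisfying~\eqref{eq:pick}. Here
$2f''f''''\ge3(f''')^2$ follows from Cauchy-Schwarz.
\item $f(x)=\half x^2-\log\sinh x$, for which $\psi=\tanh$. Since $f'$ has
non-real poles, \eqref{eq:pick} fails.
\item Any $f$ with $f''=\max(f_1'',f_2'')$, where $f_1,f_2$ are admissible. For
instance, $f''=\max(x^{-2},1)$ joins the S-Divergence at small eigenvalues to the
Frobenius distance at large ones. This $f$ is not even $C^3$.
\end{itemize}
\end{example}

\section{The Metric Property for Admissible Generators}
Our main result is the following.

\begin{theorem}\label{thm:main}
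Let $f$ be admissible on $J$. Then $\Delta_f^{1/2}$ is a metric on $\herm_d(J)$
for every $d$.
\end{theorem}

The proof rests on a convexity theorem, which we establish in
Section~\ref{sec:block}.

\begin{theorem}\label{thm:block}
Let $f$ be admissible on $J$. Let
$\left[\begin{smallmatrix}A&B\\B^*&C\end{smallmatrix}\right]$ and $Y$ be
Hermitian with spectra in $J$, where $Y$ has the size of $A$. Put
\[
W(s)=\begin{bmatrix}sA+(1-s)Y&\sqrt s\,B\\ \sqrt s\,B^*&C\end{bmatrix}.
\]
Then $s\mapsto F(W(s))$ is convex on $[0,1]$.
\end{theorem}

With $D=sI\oplus I$ we have $W(s)=D^{1/2}W(1)D^{1/2}+((1-s)Y\oplus0)$. Hence the
spectrum of $W(s)$ lies in the convex hull of the spectra of $W(1)$ and $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Symmetry is clear. On a compact subinterval $f(x)-cx^2$ is convex for some
$c>0$, so $\Delta_f(X,Y)\ge\frac c4\frob{X-Y}^2$, which gives definiteness. For
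the triangle inequality it suffices to prove
\begin{equation}\label{eq:weighted}
\lambda\mu\,\Delta_f(X,Z)\le\lambda\Delta_f(X,Y)+\mu\Delta_f(Y,Z),
\qquad 0<\lambda<1,\quad \mu=1-\lambda,
\end{equation}
because $\inf_\lambda(a/\mu+b/\lambda)=(\sqrt a+\sqrt b)^2$. By approximation we
may assume that $f$ is smooth and that $\lambda=p/n$ is rational. Put
\[
\varphi(t)=F(tX+(1-t)Z),\qquad
\beta=\mu^2\delta_0+2\lambda\mu\,\delta_{1/2}+\lambda^2\delta_1 .
\]
Expanding~\eqref{eq:jensen} shows that \eqref{eq:weighted} is the same as
\begin{equation}\label{eq:goal}
\lambda F\pfrac{X+Y}{2}+\mu F\pfrac{Z+Y}{2}\le\half F(Y)+\half\int\varphi\,d\beta .
\end{equation}

\emph{Step 1: separating $Y$ from $X$ and $Z$.}
Let $P$ be the $n\times n$ matrix with entries
$P_{jk}=\frac1n\sum_{r=1}^pe^{2\pi ir(j-k)/n}$. It is an orthogonal projection
of rank $p$ whose diagonal entries all equal $\lambda$. For $s\in[0,1]^n$ put
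$D=\diag(s)\otimes I_d$ and
\[
\Phi(s)=F\Bigl(D^{1/2}\bigl(P\otimes X+(I-P)\otimes Z\bigr)D^{1/2}
+(I-D)(I_n\otimes Y)\Bigr).
\]
The argument of $F$ has spectrum in $J$, and as a function of any one $s_j$ it
has the form $W(s_j)$. By Theorem~\ref{thm:block}, $\Phi$ is convex in each
variable separately. Therefore
\[
\Phi(\half,\dots,\half)\le\mathbb E\,\Phi(\mathbf 1_S),
\]
where $S$ is a uniformly random subset of $\{1,\dots,n\}$. Let $P_S$ be the
principal submatrix of $P$ indexed by $S$. Diagonalizing $P$ and $P_S$ gives
\[
\Phi(\half,\dots,\half)=pF\pfrac{X+Y}{2}+(n-p)F\pfrac{Z+Y}{2},\qquad
\Phi(\mathbf 1_S)=\tr\varphi(P_S)+(n-|S|)F(Y).
\]
Dividing by $n$, we obtain~\eqref{eq:goal} with $\beta$ replaced by the
probability measure $\nu$ on $[0,1]$ defined by
$\int h\,d\nu=\frac2n\mathbb E\tr h(P_S)$.

\emph{Step 2: comparing $\nu$ with $\beta$.}
Write $\diag(\mathbf 1_S)=\half(I+\Sigma)$, so that $\Sigma$ is a diagonal matrix
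of independent signs. For $k\ge1$ we have
$\tr P_S^k=2^{-k}\tr(P+P\Sigma P)^k$. Terms of odd degree in $\Sigma$ have mean
zero, and $\mathbb E\tr(P\Sigma P)^2=\sum_jP_{jj}^2=n\lambda^2$. Thus the first
three moments of $\nu$ are
\[
\lambda,\qquad\tfrac12(\lambda+\lambda^2),\qquad\tfrac14(\lambda+3\lambda^2).
\]
These equal the moments $\lambda^2+2^{1-k}\lambda\mu$, $k=1,2,3$, of $\beta$.

We finish with the classical Markov argument for quadrature rules. Let $q$ be
the polynomial of degree at most $3$ that agrees with $\varphi$ at $0,\half,1$
and has $q'(\half)=\varphi'(\half)$. Since $f''=\psi^{-2}$ is convex,
Theorem~\ref{thm:fourth} gives $\varphi''''\ge0$. Hence, on $[0,1]$,
\[
\varphi(t)-q(t)=\varphi[0,\half,\half,1,t]\;t\,(t-\half)^2(t-1)\le0 .
\]
It follows that
$\int\varphi\,d\nu\le\int q\,d\nu=\int q\,d\beta=\int\varphi\,d\beta$, which
proves~\eqref{eq:goal}.
\end{proof}

\section{Convexity Along a Block}\label{sec:block}
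The second derivative of $F(W(s))$ involves sums over cycles of length four.
Given points $x_1,\dots,x_m,y_1,\dots,y_n\in J$, a matrix
$H\in\mathbb C^{m\times n}$, and a function $E(a,b;c,d)$, write
\begin{equation}\label{eq:cycle}
\langle E\rangle:=\sum_{i,j,k,l}E(x_i,x_j;y_k,y_l)\,
H_{ik}\overline{H_{jk}}H_{jl}\overline{H_{il}} .
\end{equation}
The next lemma is proved in Appendix~\ref{app:cycle}.

\begin{lemma}\label{lem:cycle}
Let $f$ be smooth and admissible, and let
\[
E_g(a,b;c,d)=g[a,b,c,d]-\frac{g[a,b,c]\,g[a,b,d]}{g[a,b]}.
\]
Then $\langle E_g\rangle\ge0$ for all choices of the points and of $H$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We may assume that $f$ is smooth. Put
\[
\Theta(z)=A-Y+B(z-C)^{-1}B^*,\qquad R(z)=(z-Y-s\Theta(z))^{-1}.
\]
By the Schur complement formula, $R(z)$ is the upper left block of
$(z-W(s))^{-1}$, and
\[
\det(z-W(s))=\det(z-C)\det(z-Y-s\Theta(z)).
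\]
Thus $\partial_s^2\log\det(z-W(s))=-\tr(R\Theta)^2$. Let $x_i$ and $y_k$ be the
eigenvalues of $W(s)$ and of $C$. The spectral theorem gives vectors $v_i,b_k$
with
\[
R(z)=\sum_i\frac{v_iv_i^*}{z-x_i},\qquad
\Theta(z)=A-Y+\sum_k\frac{b_kb_k^*}{z-y_k}.
\]
Set $K_{ij}=v_i^*(A-Y)v_j$, $H_{ik}=v_i^*b_k$, and
$N_{ij}=\sum_kg[x_i,x_j,y_k]H_{ik}\overline{H_{jk}}$.

Suppose for a moment that $f$ is an arbitrary polynomial. Then
$F(W)=\frac1{2\pi i}\oint f(z)\,\partial_z\log\det(z-W)\,dz$ over a large
circle. Differentiating twice in $s$ and integrating by parts in $z$, we get
\begin{equation}\label{eq:second}
\begin{split}
\frac{d^2}{ds^2}F(W(s))&=\frac1{2\pi i}\oint g(z)\tr(R\Theta)^2\,dz\\
&=\sum_{i,j}\Bigl(g[x_i,x_j]\,|K_{ij}|^2
+2\operatorname{Re}\overline{K_{ij}}N_{ij}\Bigr)+\bigl\langle g[a,b,c,d]\bigr\rangle .
\end{split}
\end{equation}
The last expression is bounded, uniformly in $s$, by a multiple of the $C^4$
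norm of $f$ on a compact interval containing the spectra. By polynomial
approximation, it equals the second derivative for every smooth $f$.

For admissible $f$ we have $g[x_i,x_j]>0$. Completing the square
in~\eqref{eq:second} and applying Lemma~\ref{lem:cycle} yields
\[
\frac{d^2}{ds^2}F(W(s))
=\sum_{i,j}g[x_i,x_j]\,\Bigl|K_{ij}+\frac{N_{ij}}{g[x_i,x_j]}\Bigr|^2
+\langle E_g\rangle\ge0. \qedhere
\]
\end{proof}

\section{A Converse up to a Universal Constant}
Already in dimension two, the triangle inequality forces a generator to be
close to an admissible one.

\begin{theorem}\label{thm:converse}
Let $f$ be convex on $(0,\infty)$, and suppose that $\Delta_f^{1/2}$ is a metric
on $\pd_2$. Then there is an admissible $h$ such that $f-h$ and $9h-f$ are
convex. Consequently,
\[
\Delta_h^{1/2}\le\Delta_f^{1/2}\le3\,\Delta_h^{1/2}
\qquad\text{on $\pd_d$, for every $d$.}
\]
\end{theorem}

We will use the fact that a positive concave function $\chi$ on $(0,\infty)$ is
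nondecreasing, while $\chi(x)/x$ is nonincreasing. In particular,
\begin{equation}\label{eq:concave}
\min(1,x)\le\chi(x)/\chi(1)\le\max(1,x).
\end{equation}

\begin{proof}
Assume first that $f$ is smooth and that $w:=f''>0$.

\emph{Step 1: local conditions.}
Let $X_\pm=Y\pm tH+t^2K/4$. By the triangle inequality,
$2\Delta_f(X_+,Y)+2\Delta_f(Y,X_-)-\Delta_f(X_+,X_-)\ge0$. The Taylor expansion
of this quantity begins with $t^4/32$ times the left side of
\begin{equation}\label{eq:local}
F''(K,K)+2F'''(H,H,K)+F''''(H,H,H,H)\ge0,
\end{equation}
where the derivatives are taken at $Y$. Hence~\eqref{eq:local} holds. Taking
$Y,H,K$ to be multiples of the identity gives $ww''\ge(w')^2$, the condition
of~\cite{ccr}. In particular $w$ is convex.

Next take $Y=\diag(a,b)$ with $a<b$,
$H=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, and
$K=\diag(k_1,k_2)$. Write $p=w(a)$, $q=w(b)$ and $m=g[a,b]$.
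By~\eqref{eq:deriv}, inequality~\eqref{eq:local} becomes
\[
pk_1^2+qk_2^2+\frac{4k_1(m-p)+4k_2(q-m)}{b-a}+\frac{12(p+q-2m)}{(b-a)^2}\ge0 .
\]
Minimizing over $k_1,k_2$ gives $m^2(1/p+1/q)+2m\le2(p+q)$. So $m^2\le2pq$, that
is,
\begin{equation}\label{eq:twopoint}
\frac{w(a)w(b)}{(g(b)-g(a))^2}\ge\frac1{2(b-a)^2},\qquad 0<a<b .
\end{equation}

\emph{Step 2: integration.}
Integrate~\eqref{eq:twopoint} in its second variable over $(b,\infty)$, and
separately in its first variable over $(0,a)$. This gives
\begin{equation}\label{eq:integrated}
g[a,b]\le2w(a),\qquad g[a,b]\le\frac{2b}{a}\,w(b).
\end{equation}
By convexity, $w(\frac{a+b}2)\le g[a,b]\le2w(a)$ for all $b>a$. Thus the convex
function $w$ is bounded at infinity, and so it is nonincreasing.

Now let $a=x/2$ and $b\ge3x/2$. Convexity of $w$ and~\eqref{eq:integrated} give
\[
xw(x)\le\int_{x/2}^{3x/2}w\le(b-a)\,g[a,b]\le\frac{4b^2}{x}\,w(b).
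\]
In terms of $\psi=w^{-1/2}$, this says $\psi(b)\le2b\,\psi(x)/x$ for $b\ge3x/2$.
Since $\psi$ is nondecreasing, we also have $\psi(b)\le3\psi(x)$ for
$x\le b\le3x/2$, and $\psi(b)\le\psi(x)$ for $b\le x$. In every case
$\psi(b)\le\psi(x)(1+2b/x)$. Therefore the concave function
\[
\chi(b):=\inf_{x>0}\psi(x)(1+2b/x)
\]
satisfies $\psi\le\chi\le3\psi$. We take $h$ with $h''=\chi^{-2}$ and
$h(1)=h'(1)=0$.

\emph{Step 3: general $f$.}
Let $f_\varepsilon(x)=\int f(e^tx)\eta_\varepsilon(t)\,dt+\varepsilon x^2$, where
$\eta_\varepsilon\ge0$ is a smooth, compactly supported approximate identity. By
Minkowski's inequality $\Delta_{f_\varepsilon}^{1/2}$ is a metric on $\pd_2$, so
Steps 1 and 2 provide $\chi_\varepsilon$ and $h_\varepsilon$.
By~\eqref{eq:concave}, $\chi_\varepsilon(1)^{-2}$ is within universal constant
factors of the scalar divergence $\Delta_{f_\varepsilon}(1,2)$, which tends to
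$\Delta_f(1,2)>0$. Hence a subsequence of the concave functions
$\chi_\varepsilon$ converges locally uniformly to a positive concave function.
The corresponding limit $h$ is admissible, and $f-h$ and $9h-f$ are convex as
limits of convex functions.
\end{proof}

\begin{cor}\label{cor:power}
Let $d\ge2$ and $f''(x)=x^{\alpha-2}$. Then $\Delta_f^{1/2}$ is a metric on
$\pd_d$ if and only if $0\le\alpha\le2$. Moreover, for $\gamma>0$, concavity of
$(f'')^{-\gamma}$ is a sufficient condition for a generator to yield a metric on
$\pd_d$ if and only if $\gamma\ge\half$.
\end{cor}

\begin{proof}
Here $\psi(x)=x^{1-\alpha/2}$, which is concave for $0\le\alpha\le2$. For other
$\alpha$, \eqref{eq:concave} shows that $\psi$ is not within a constant factor
of a concave function. Since $X\mapsto X\oplus I$ embeds $\pd_2$ in $\pd_d$,
Theorems~\ref{thm:main} and~\ref{thm:converse} give the first claim. If
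$\gamma\ge\half$, concavity of $(f'')^{-\gamma}$ implies admissibility. If
$\gamma<\half$, then $f''(x)=x^{-1/\gamma}$ is a counterexample.
\end{proof}

\begin{example}\label{ex:opconvex}
The function $f(x)=1/(1+x)$ is operator convex on $[0,\infty)$, but $\psi$ grows
like $x^{3/2}$. So it does not generate a metric on $\pd_2$. Explicitly, define
$X_\pm,Y\in\pd_2$ by
\[
I+X_\pm=\begin{bmatrix}5000&\pm700\\\pm700&100\end{bmatrix},\qquad
I+Y=\begin{bmatrix}50&0\\0&5\end{bmatrix}.
\]
Then $\Delta_f(X_+,X_-)=0.4998$, whereas
$\Delta_f(X_\pm,Y)=0.365-\frac{1031}{4025}<0.11$. The triangle inequality would
require $\Delta_f(X_+,X_-)<0.44$.
\end{example}

\subsection{An exact converse under M\"obius invariance}
Operator monotonicity of $f'$ is preserved by increasing M\"obius changes of
variable. Among smooth generators, ours is the weakest sufficient condition with
this invariance.

\begin{cor}\label{cor:mobius}
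Let $f$ be smooth on $J$ with $f''>0$. Then $f$ is admissible if and only if, for
every increasing M\"obius map $m$ from an open interval $J'$ into $J$, a
primitive $f_m$ of $f'\circ m$ generates a metric on every $\herm_d(J')$.
\end{cor}

\begin{proof}
Put $\psi_m=(f_m'')^{-1/2}=(m')^{-1/2}\,\psi\circ m$. Since $(m')^{-1/2}$ is
affine, $\psi_m''=(m')^{3/2}\,\psi''\circ m$. So if $f$ is admissible then so is
$f_m$, and Theorem~\ref{thm:main} applies.

Conversely, fix $x_0\in J$. Near $x_0$ take
$m(x)=x_0+(x-x_0)/(1+c(x-x_0))$ with $c=-\psi'(x_0)/\psi(x_0)$. Then
$\psi_m'(x_0)=0$. The scalar case of~\eqref{eq:local} says that
$\psi_m\psi_m''\le(\psi_m')^2$, whence $\psi''(x_0)=\psi_m''(x_0)\le0$.
\end{proof}

\section{A Metric Whose Generator Is Not Admissible}
The factor $3$ in Theorem~\ref{thm:converse} cannot be replaced by $1$, even if
the metric property is assumed in all dimensions.

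\begin{theorem}\label{thm:notexact}
Let $0<\varepsilon\le1/2000$ and $f(x)=-\log x+\varepsilon\log(1+x)$. Then $f$ is
not admissible, but $\Delta_f^{1/2}$ is a metric on every $\pd_d$.
\end{theorem}

\begin{proof}
We have $f''>0$, and $\psi(x)/x=(1-\varepsilon x^2/(1+x)^2)^{-1/2}$ is strictly
increasing. So $\psi$ is not concave. Let $\delta^2=\Delta_{-\log}$, fix
$\lambda,\mu$ as in~\eqref{eq:weighted}, and put
\[
Q(X,Y,Z)=2\bigl[\lambda\delta^2(X,Y)+\mu\delta^2(Y,Z)-\lambda\mu\,\delta^2(X,Z)\bigr].
\]
To get~\eqref{eq:weighted} for $f$, it suffices to show that $Q\ge0$ and
$Q(X+I,Y+I,Z+I)\le2000\,Q(X,Y,Z)$. Now $X+I=V^*(X\oplus I)V$ with
$V=[I\ \ I]^*$, and $Q$ is unchanged by a common direct summand or an invertible
congruence. So we may assume $Y=I$, and we need only prove $Q'\le2000\,Q$, where
primes refer to the leading principal blocks $X_{11},I,Z_{11}$.

\emph{Step 1: two-sided bounds for $Q$.}
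Let $u=(X-I)(X+I)^{-1}$ and $v=(Z-I)(Z+I)^{-1}$. These are Hermitian strict
contractions, and $\frac{X+Z}2=(I-u)^{-1}(I-uv)(I-v)^{-1}$. Define
\[
\Psi(M)=\sum_{k\ge2}\frac{\tr M^k}{k},\qquad e=\lambda u+\mu v,\qquad
N=\lambda^2\Psi(u^2)+\mu^2\Psi(v^2).
\]
Then
\begin{align*}
Q&=-\lambda^2\log\det(I-u^2)-\mu^2\log\det(I-v^2)-2\lambda\mu\log\det(I-uv)\\
&=\frob e^2+N+2\lambda\mu\Psi(uv).
\end{align*}
H\"older's inequality gives $|\tr(uv)^k|\le(\tr u^{2k}\tr v^{2k})^{1/2}$, so
$2\lambda\mu|\Psi(uv)|\le N$. Hence
\begin{equation}\label{eq:Q}
\frob e^2\le Q\le\frob e^2+2N.
\end{equation}

For $\zeta=a+ib$ with $|\zeta|<1$ we have $\log|1-\zeta|+a\le2b^2$. Indeed, if
$a\le\half$, then $\log|1-\zeta|\le\log(1-a)+2b^2$. If $a>\half$, then
$\half\log t\le2t-1$ bounds the left side by $(1-a)(1-2a)+2b^2$. Summing over the
eigenvalues $\zeta$ of $uv$ and using Schur triangularization, we get
\[
\Psi(uv)\ge-2\sum_\zeta(\operatorname{Im}\zeta)^2\ge-\half\frob{[u,v]}^2 .
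\]
Both $\mu[u,v]=[u,e]$ and $\lambda[u,v]=[e,v]$ have Frobenius norm at most
$2\frob e$. Thus $Q\ge N-3\frob e^2$, and~\eqref{eq:Q} gives $N\le4Q$.

\emph{Step 2: passing to a block.}
Cauchy interlacing for $X$ and $Z$ gives $N'\le N$, because
$\sum_{k\ge2}t^{2k}/k$ increases with $|t|$. Since
$(I-u')^{-1}=((I-u)^{-1})_{11}$, we have
\[
r:=u'-u_{11}=u_{12}(I-u_{22})^{-1}u_{21},\qquad 0\preceq r\preceq2I.
\]
Split $r=r_1+r_2$ according to the eigenvalues of $u_{22}$ that are at most
$\half$ and those that exceed $\half$. Then $0\preceq r_1\preceq2(u^2)_{11}$,
while $0\preceq r_2\preceq2I$ and $r_2$ has rank at most $16\tr u^4$. Therefore
\[
\frob r\le10(\tr u^4)^{1/2}\le(200\,\Psi(u^2))^{1/2}.
\]
The same bound holds for $v$, so
$\frob{e'}\le\frob e+20\sqrt N\le41\sqrt Q$. Applying~\eqref{eq:Q} to the blocks
gives $Q'\le(41^2+8)Q\le2000\,Q$.
\end{proof}

\section{Conclusions}
Monotonicity of $f'$ on $2\times2$ matrices makes $\Delta_f^{1/2}$ a metric in
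all dimensions. For $d\ge2$ it accounts, up to a factor $3$, for every Jensen
metric on $\pd_d$. An exact description of all metric generators remains open.
By Theorem~\ref{thm:notexact} it must go beyond admissibility, and the necessary
condition~\eqref{eq:local} is a natural candidate.

\begin{prob}
Let $f$ be smooth with $f''>0$, and suppose that~\eqref{eq:local} holds in every
dimension. Must $\Delta_f^{1/2}$ be a metric?
\end{prob}

\appendix
\section{Positivity of the Four-Cycle Sum}\label{app:cycle}
We prove Lemma~\ref{lem:cycle} using two observations about~\eqref{eq:cycle}.
\begin{enumerate}
\item[(a)] If $E$ is a positive semidefinite (psd) kernel in $(c,d)$ for each
fixed $(a,b)$, then $\langle E\rangle\ge0$. Indeed, for fixed $i,j$ the sum is a
quadratic form in $(H_{ik}\overline{H_{jk}})_k$. The same holds with the roles of
the two pairs exchanged.
\item[(b)] For a real function $h$, multiplying $E$ by
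$h(a,c)h(b,c)h(b,d)h(a,d)$ has the same effect as replacing $H_{ik}$ by
$h(x_i,y_k)H_{ik}$.
\end{enumerate}
By continuity we may assume that no $x_i$ equals any $y_k$.

\medskip\noindent\emph{Step 1: normalization.}
Put $\sigma=-\psi''/\psi\ge0$, and define
\[
\Gamma_{xy}=\psi(x)\psi(y)\bigl(g(y)-g(x)\bigr),\qquad
\kappa_{xy}=\frac{\Gamma_{xy}}{y-x}=\psi(x)\psi(y)\,g[x,y].
\]
The function $\kappa$ is smooth, symmetric and positive, with $\kappa_{xx}=1$.
Hence $\kappa_{xy}=1+O((x-y)^2)$. We write $\partial_1,\partial_2$ for
derivatives in the first and second variable.

Since $g'=\psi^{-2}$, both $\psi$ and $\psi g$ solve $u''=-\sigma u$. So $\Gamma$
solves this equation in each variable. On the diagonal, $\Gamma=0$,
$\partial_2\Gamma=-\partial_1\Gamma=1$ and $\partial_1\partial_2\Gamma=0$.
Comparing initial data at $c=b$ gives the addition formula
\begin{equation}\label{eq:add}
\Gamma_{ac}=\Gamma_{bc}\,\partial_2\Gamma_{ab}-\Gamma_{ab}\,\partial_1\Gamma_{bc}.
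\end{equation}

The recursion for divided differences gives
\begin{gather*}
g[a,c]=g[a,b]+(c-b)g[a,b,c],\qquad g[b,d]=g[a,b]+(d-a)g[a,b,d],\\
g[c,d]=g[a,c]+g[b,d]-g[a,b]+(c-b)(d-a)g[a,b,c,d].
\end{gather*}
Therefore $g[a,b]g[c,d]-g[a,c]g[b,d]=(c-b)(d-a)\,g[a,b]\,E_g$, and so
\begin{equation}\label{eq:E}
E:=\psi(c)\psi(d)\,E_g
=\frac{\kappa_{ac}\kappa_{bd}/\kappa_{ab}-\kappa_{cd}}{(b-c)(d-a)}.
\end{equation}
By (b) it suffices to prove $\langle E\rangle\ge0$. The function $E$ is symmetric
under $a\leftrightarrow b$ and under $c\leftrightarrow d$. Below we write
formulas for $a\le b$ and $c\le d$, and extend them by these symmetries.

\medskip\noindent\emph{Step 2: a psd kernel for each interval.}
Let $a<b$. By~\eqref{eq:add}, the Dirichlet Green function of $-u''-\sigma u$ on
$[a,b]$ is $G(c,d)=\Gamma_{ac}\Gamma_{db}/\Gamma_{ab}$. That of $-u''$ is
$G_0(c,d)=(c-a)(b-d)/(b-a)$. For $u\in H^1_0(a,b)$, integration by parts gives
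$\int(u'^2-\sigma u^2)=\int\psi^2((u/\psi)')^2\ge0$. Hence, for real $\xi_r$ and
points $c_r\in(a,b)$,
\[
\sum_{r,s}\xi_r\xi_sG(c_r,c_s)
=\max_{u\in H^1_0}\Bigl\{2\sum_r\xi_ru(c_r)-\int_a^b(u'^2-\sigma u^2)\Bigr\}.
\]
The same formula with $\sigma=0$ holds for $G_0$. Since $\sigma\ge0$, the kernel
$G-G_0$ is psd. So is
\[
k_{ab}(c,d):=\frac{(b-a)\,(G-G_0)(c,d)}{(c-a)(b-c)(d-a)(b-d)}
=\frac{\kappa_{ac}\kappa_{db}/\kappa_{ab}-1}{(b-c)(d-a)}.
\]
As $\kappa_{xy}=1+O((x-y)^2)$, this kernel extends continuously to $[a,b]^2$,
with
\[
k_{ab}(b,b)=\frac{1-\partial_2\Gamma_{ab}/\kappa_{ab}}{(b-a)^2},\qquad
k_{ab}(a,a)=\frac{1+\partial_1\Gamma_{ab}/\kappa_{ab}}{(b-a)^2}.
\]

For $x\in J$, let $\hat x$ be the point of $[a,b]$ nearest to $x$, and let
$\omega(x)=(b-a)/\operatorname{diam}\{a,b,x\}$. Then
$L_{ab}(c,d):=\omega(c)\omega(d)\,k_{ab}(\hat c,\hat d)$ is a psd kernel on $J$.
Explicitly,
\begin{equation}\label{eq:L}
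L_{ab}(c,d)=
\begin{cases}
\dfrac{\kappa_{a\hat c}\,\kappa_{\hat db}/\kappa_{ab}-1}{(b-c)(d-a)},
 & c<b\text{ and }a<d,\\[3mm]
\dfrac{1-\partial_2\Gamma_{ab}/\kappa_{ab}}{(c-a)(d-a)}, & b<c,\\[3mm]
\dfrac{1+\partial_1\Gamma_{ab}/\kappa_{ab}}{(b-c)(b-d)}, & d<a.
\end{cases}
\end{equation}
We put $L_{aa}=0$, which agrees with~\eqref{eq:L}. Now define
\[
E_1=\kappa_{c\hat c}\,\kappa_{d\hat d}\,L_{ab}(c,d),\qquad
E_2=\kappa_{cd}\,L_{cd}(a,b),\qquad M=E-E_1-E_2 .
\]
By (a), $\langle E_1\rangle\ge0$ and $\langle E_2\rangle\ge0$. It remains to show
that $\langle M\rangle\ge0$. Since $\{a,b\}$ and $\{c,d\}$ are disjoint, the three
cases in~\eqref{eq:L} are exhaustive.

\medskip\noindent\emph{Step 3: overlapping intervals.}
Suppose that $c<b$ and $a<d$. Then $\hat c=\max(a,c)$ and $\hat d=\min(b,d)$.
These are also the points of $[c,d]$ nearest to $a$ and to $b$. Moreover
$\kappa_{a\hat c}\kappa_{c\hat c}=\kappa_{ac}$ and
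$\kappa_{\hat db}\kappa_{d\hat d}=\kappa_{bd}$, because one factor in each product
is $1$. Thus
\[
E_1=\frac{\kappa_{ac}\kappa_{bd}/\kappa_{ab}-\kappa_{c\hat c}\kappa_{d\hat d}}{(b-c)(d-a)},
\qquad
E_2=\frac{\kappa_{c\hat c}\kappa_{d\hat d}-\kappa_{cd}}{(b-c)(d-a)},
\]
and~\eqref{eq:E} shows that $M=0$.

\medskip\noindent\emph{Step 4: disjoint intervals.}
Suppose that $b<c$, and put $\Pi=(c-a)(c-b)(d-a)(d-b)$. From~\eqref{eq:E}
and~\eqref{eq:L},
\begin{align*}
\Pi E&=(c-a)(d-b)\kappa_{cd}-\Gamma_{ac}\Gamma_{bd}/\kappa_{ab},\\
\Pi E_1&=\Gamma_{bc}\Gamma_{bd}\,(1-\partial_2\Gamma_{ab}/\kappa_{ab}),\\
\Pi E_2&=(c-a)(c-b)(\kappa_{cd}+\partial_1\Gamma_{cd}).
\end{align*}
Subtracting and using~\eqref{eq:add}, we find
\[
\Pi M=(c-a)\bigl(\Gamma_{cd}-(c-b)\partial_1\Gamma_{cd}\bigr)
-\bigl(\Gamma_{bc}-(b-a)\partial_1\Gamma_{bc}\bigr)\Gamma_{bd}.
\]
The right side equals $U(c)V(c)-U(b)V(b)$, where
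\[
U(t)=\Gamma_{tc}-(t-a)\partial_1\Gamma_{tc},\qquad
V(t)=\Gamma_{td}-(t-b)\partial_1\Gamma_{td}.
\]
Since $U'(t)=\sigma(t)(t-a)\Gamma_{tc}$ and $V'(t)=\sigma(t)(t-b)\Gamma_{td}$, we
obtain
\begin{equation}\label{eq:M}
\Pi M=\int_b^c\sigma(t)\,(t-a)(t-b)\,\Gamma_{tc}\Gamma_{td}
\Bigl(\frac1{t-a}+\frac1{t-b}
-\frac{\partial_1\Gamma_{tc}}{\Gamma_{tc}}
-\frac{\partial_1\Gamma_{td}}{\Gamma_{td}}\Bigr)dt .
\end{equation}

To the left of $y$, the function $t\mapsto\Gamma_{ty}$ is positive, and hence
concave by the differential equation. So for $x<t<y$ in $J$ we have
$0<\Gamma_{xy}\le\Gamma_{ty}-(t-x)\partial_1\Gamma_{ty}$. Setting
$\theta_t=\inf\{1/(t-x):x\in J,\ x<t\}$, we deduce that
\[
p_t(x):=\frac1{t-x}-\theta_t\ge0\quad(x<t),\qquad
q_t(y):=\theta_t-\frac{\partial_1\Gamma_{ty}}{\Gamma_{ty}}\ge0\quad(y>t).
\]
Let $h_t(x,y)=\sqrt{(t-x)\Gamma_{ty}}\,/(y-x)$ for $x<t<y$, and extend
$p_t,q_t,h_t$ by zero. Let $M_+$ equal $M$ when $\max(a,b)<\min(c,d)$, and zero
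otherwise. Then~\eqref{eq:M} says that, for all configurations,
\[
M_+=\int_J\sigma(t)\,h_t(a,c)h_t(b,c)h_t(b,d)h_t(a,d)\,
\bigl(p_t(a)+p_t(b)+q_t(c)+q_t(d)\bigr)\,dt .
\]
For fixed $(a,b)$, the nonnegative constant $p_t(a)+p_t(b)$ is a psd kernel in
$(c,d)$. Likewise $q_t(c)+q_t(d)$ is a psd kernel in $(a,b)$. By (a) and (b),
$\langle M_+\rangle\ge0$.

Finally, let $M_-$ be the part of $M$ where $\max(c,d)<\min(a,b)$. Replacing
$f(x)$ by $f(-x)$ and reflecting all the points preserves admissibility and the
values of $\kappa$, $E$, $E_1$ and $E_2$. It exchanges $M_-$ with $M_+$, so
$\langle M_-\rangle\ge0$. By Step 3, $M=M_++M_-$, which completes the proof of
Lemma~\ref{lem:cycle}.\qed

\end{document}
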